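\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bN}{\overline N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\title{The isomorphism problem for Witt-Burnside rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all ring isomorphisms between $q$-deformed Witt-Burnside rings $\W_G^q(\Z)$ and $\W_H^r(\Z)$, $q\ne0$. Here $H$ is an arbitrary profinite group, and $G$ belongs to a class containing the nonabelian free profinite groups of finite rank and the absolute Galois groups of number fields. In these two cases the abstract ring determines $G$. We also prove that the Burnside ring, together with its degree map, determines the absolute Galois group of any Hilbertian field, and hence any finitely generated field of characteristic zero. A number field is determined by this ring alone. In contrast, all nonabelian free profinite groups of at most countable rank have isomorphic Burnside rings.
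\end{abstract}
\maketitle

\section{Introduction}

In \cite{DS}, Dress and Siebeneicher attached to every profinite group $G$ a ring functor $\W_G$, which for $G=\hat\Z$ is the functor of big Witt vectors. Its value at $\Z$ is a completion of the Burnside ring $\Omega(G)$ of finite continuous $G$-sets. In \cite{O}, Oh deformed $\W_G$ into a family $\W_G^q$, $q\in\Z$. For abelian $G$ he classified its members up to strict isomorphism, that is, isomorphism commuting with the ghost maps. The invariant is
$$\delta(G,q)=\{\text{primes dividing $q$ and the index of some open subgroup of $G$}\}.$$
This classification was pursued in \cite{O2,O3}, with the group fixed.

When the group is allowed to vary and the ghost maps are forgotten, one meets the isomorphism problem for Burnside rings, which has been studied mainly for finite groups (see \cite[Problem 2]{Y2}). Th\'evenaz \cite{T} found non-isomorphic finite groups with isomorphic Burnside rings. On the other hand, the ring determines the lattice of solvable normal subgroups \cite{KLR}, and it determines every finite simple group (see \cite[\S4]{V}). Moreover, by \cite{RV}, if two finite groups have isomorphic Burnside rings, then some isomorphism preserves the {\it degree} $[X]\mapsto|X|$.

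The problem has an arithmetic meaning for the absolute Galois group $G_K$ of a field $K$. Indeed, $\Omega(G_K)$ is the Grothendieck ring of finite \'etale $K$-algebras under $\times$ and $\otimes_K$, and the degree is the dimension over $K$. By theorems of Neukirch, Uchida and Pop, the group $G_K$ determines $K$ among the finitely generated fields of characteristic zero. It is natural to ask whether this commutative ring already does so.

We treat these questions for a class of profinite groups which we call {\it abundant} (Definition \ref{abundant}). It contains the absolute Galois groups of all Hilbertian fields. It also contains the profinite completions of all groups of deficiency at least $2$, such as nonabelian free groups and orientable surface groups of genus at least $2$. Nothing is assumed about the second profinite group $H$, and ring isomorphisms need not be continuous. Our main results are the following.
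\begin{enumerate}
\item Let $G$ be the absolute Galois group of a number field, or a finitely generated abundant group, and let $q\neq0$. Then
$$\W_G^q(\Z)\cong\W_H^r(\Z)\iff G\cong H\ \text{ and }\ \delta(G,q)=\delta(H,r).$$
\item If $G$ is abundant and some ring isomorphism $\Omega(G)\cong\Omega(H)$ preserves the degree, then $G\cong H$. Thus a finitely generated field $K$ of characteristic zero is determined by the ring $\Omega(G_K)$ with its degree.
\item Number fields $K$ and $L$ are isomorphic if and only if the rings $\Omega(G_K)$ and $\Omega(G_L)$ are isomorphic. The same holds for the ring of birational types of Kontsevich and Tschinkel.
\item The free profinite groups of ranks $2,3,\ldots,\aleph_0$ all have isomorphic Burnside rings.
\end{enumerate}
By (4), the degree cannot be omitted in the first assertion of (2), the completion cannot be omitted in (1), and the theorem of \cite{RV} fails for profinite groups. We do not know whether the degree is needed for finitely generated fields of positive transcendence degree.

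The main difficulty is that an abstract ring isomorphism need not respect the basis of transitive $G$-sets. As (4) shows, it need not respect inclusions between subgroups either. What it does respect are Dress's congruences between marks. We first show that these congruences detect normal inclusions of prime index. We then take three suitable subgroups of large prime index in an open subgroup $U$. The conjugacy classes of the intersections of their conjugates form a Latin square, which is the multiplication table of $N_G(U)/U$. Finally we pass to the limit.

Several ingredients have a history. That a group is determined by its Latin square is due to Albert \cite{A}. The regular modules in the definition of an abundant group go back to Uchida \cite{U1}; see Solomatin \cite{So} for closely related axioms and for characters like those in Lemma \ref{char}. The decomposition of a Burnside ring along perfect subgroups is due to Dress \cite{D} and Yoshida \cite{Y1}. The proof of (4) uses a back-and-forth argument in the manner of Iwasawa \cite{I}.

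The plan of the paper is as follows. Section \ref{prelim} describes the two rings by marks and congruences. In Section \ref{adm} we introduce abundant groups and state the key lemma. Isomorphisms of Witt-Burnside rings are determined in Section \ref{witt}, and those of Burnside rings are studied in Section \ref{burn}. Two lemmas stated along the way are proved in Section \ref{proofs}. The last section contains the classification theorems.

\section{The Burnside ring and the Witt-Burnside ring of a profinite group}\label{prelim}

Subgroups of profinite groups are closed, and group homomorphisms are continuous. ``Almost all'' means all but finitely many. We put
$$\bN_G(U)=N_G(U)/U,\qquad w(U)=|\bN_G(U)|,$$
and identify a subgroup of $\bN_G(U)$ with its inverse image in $N_G(U)$. Let $\cS(G)$ be the set of conjugacy classes $[U]$ of subgroups of $G$, and $\cO(G)$ the subset of classes of open subgroups. The set $\cS(G)=\varprojlim\cS(G/M)$ is a profinite space. The basic neighborhoods of $[U]$ are the sets $\{[E]:EM=UM\}$, with $M$ open and normal. Passing to finite quotients, one sees that no subgroup is conjugate to a proper subgroup of itself.

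For a prime $p$, let $O^p(U)$ be the smallest normal subgroup of $U$ with pro-$p$ quotient. We write
\begin{align*}
[U]\sim_p[V]&\quad\text{if $O^p(U)$ and $O^p(V)$ are conjugate},\\
V\le_pU&\quad\text{if }O^p(U)\subseteq V\subseteq U,\\
V\lhd_pU&\quad\text{if $V$ is normal of index $p$ in $U$}.
\end{align*}
We write $[V]\le_p[U]$ if $V\le_pU$ for some representatives. This is a partial order on $\cS(G)$. Its graph is closed, since $V\le_pU$ can be tested in finite quotients. The $\sim_p$-class of $[U]$ is the poset of conjugacy classes of pro-$p$ subgroups of $\bN_G(O^p(U))$. Hence Sylow's theorem and the basic properties of pro-$p$ groups give the following.
\begin{itemize}
\item The $\sim_p$-class of $[U]$ has the least element $[O^p(U)]$. It also has a greatest element, which we call {\it $p$-maximal}.
\item The class $[U]$ covers $[V]$ for $\le_p$ if and only if $V\lhd_pU$ for some representatives.
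\item If $U$ is open, then $[U]$ is $p$-maximal if and only if $p\nmid w(U)$.
\end{itemize}

The {\it mark} $\varphi_U:\Omega(G)\to\Z$ is given by $[X]\mapsto|X^U|$, so that $\varphi_1$ is the degree. Since $\Omega(G)=\varinjlim\Omega(G/M)$, Dress's theorem for finite groups yields the next statement.

\begin{thm}[\cite{D}]\label{dress}
The map $[U]\mapsto\varphi_U$ is a homeomorphism from $\cS(G)$ onto the space of unital ring homomorphisms $\Omega(G)\to\Z$, with the topology of pointwise convergence. Moreover, $\varphi_U\equiv\varphi_V\pmod p$ if and only if $[U]\sim_p[V]$.
\end{thm}

For an integer $q$, the ring $\W_G^q(\Z)$ of \cite{O}, which need not be unital, has the underlying set $\Z^{\cO(G)}$. Its ghost map is the injective ring homomorphism
$$(a_V)_{[V]}\longmapsto\sum_{[V]}t_{V,a_V},\qquad t_{V,a}(U)=\varphi_U(G/V)\,q^{(V:U)-1}a^{(V:U)},$$
into the product ring $\Z^{\cO(G)}$. Here $(V:U)=(G:U)/(G:V)$, and $t_{V,a}(U)=0$ unless $U$ is subconjugate to $V$. We identify $\W_G^q(\Z)$ with its image and put $\Phi_U(x)=x(U)$. By \cite{DS}, $\W_G^1(\Z)$ consists of the mark vectors of the virtual almost finite $G$-spaces. In particular, it equals $\Omega(G)$ when $G$ is finite.

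\begin{lem}\label{cong}
A vector $x\in\Z^{\cO(G)}$ belongs to $\W_G^q(\Z)$ if and only if, for every open $U$, every prime $p$ and a Sylow $p$-subgroup $P/U$ of $\bN_G(U)$,
\begin{align*}
\sum_{g\in P/U}x(\langle U,g\rangle)&\equiv0\pmod{(P:U)}\quad\text{if }p\nmid q,\\
x(U)&\equiv0\pmod{(P:U)}\quad\text{if }p\mid q.
\end{align*}
In particular, the ring depends only on $G$ and $\delta(G,q)$.
\end{lem}

\pf For necessity it is enough to treat $x=t_{V,a}$. The vector $qx$ lies in $\W_G^1(\Z)$, so it is the mark vector of a virtual $G$-space $X$. Counting the orbits of $P/U$ on $X^U$ gives the first congruence for $qx$, hence for $x$ when $p\nmid q$. The stabilizers of $P/U$ on $(G/V)^U$ have order at most $(V:U)$, so their orders divide $p^{(V:U)-1}$. This gives the second congruence.

Conversely, suppose that $x$ satisfies the congruences and vanishes on all subgroups of index less than $n$. Then $w(U)$ divides $x(U)$ whenever $(G:U)=n$. Since $t_{U,a}(U)=w(U)a$, we can solve $x=\sum t_{V,a_V}$ by induction on the index.\qed

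\begin{lem}\label{points}\hfill

{\rm(a)} The $\Phi_U$, $[U]\in\cO(G)$, are distinct nonzero ring homomorphisms $\W_G^q(\Z)\to\Z$. If $\cO(G)$ is countable, there are no others.

{\rm(b)} If $p\nmid q$, then no $\Phi_U$ vanishes modulo $p$, and $\Phi_U\equiv\Phi_V\pmod p$ if and only if $[U]\sim_p[V]$.

{\rm(c)} If $p\mid q$, then the largest power of $p$ dividing all values of $\Phi_U$ is the $p$-part of $w(U)$.
\end{lem}

\pf (a) The induction just used shows that $(a_V)\mapsto\sum a_Vt_{V,1}$ is an additive isomorphism $\Z^{\cO(G)}\to\W_G^q(\Z)$. It is triangular with diagonal entries $w(U)$. So the $\Phi_U$ are distinct and nonzero, and each $a_V$ is a rational linear combination of finitely many of them. If $\cO(G)$ is countable, every additive map $\Z^{\cO(G)}\to\Z$ depends on finitely many coordinates, by Specker's theorem \cite{Sp}. Now use the linear independence of characters.

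(b) We have $t_{G,1}(U)=q^{(G:U)-1}$. Take an open normal subgroup $M\subseteq U\cap V$. Restriction to the subgroups containing $M$ maps $\W_G^q(\Z)$ onto $\W_{G/M}^q(\Z)$. By Lemma \ref{cong}, the latter has the same localization at $p$ as $\Omega(G/M)$, so Theorem \ref{dress} applies.

(c) This follows from Lemma \ref{cong} and $t_{U,1}(U)=w(U)$.\qed
\vskip3mm

For a set $\pi$ of primes, let $R_\pi(U)$ be the smallest normal subgroup of $U$ whose quotient is a prosolvable $\pi$-group. It has no quotient of order $p\in\pi$. Put
$$\cJ_\pi(G)=\{[R_\pi(U)]:U\text{ open}\},\qquad\cO_J(G)=\{[U]\in\cO(G):[R_\pi(U)]=[J]\}.$$
We always represent an element of $\cO_J(G)$ by a subgroup $U$ with $R_\pi(U)=J$, so that $N_G(U)\subseteq N_G(J)$. In this way $\cO_J(G)$ is the set of conjugacy classes of open prosolvable $\pi$-subgroups of $\bN_G(J)$.

\begin{lem}\label{blocks}
Let $\pi$ be the set of primes not dividing $q$. The sets $\cO_J(G)$ are the classes of the equivalence relation on $\cO(G)$ generated by the $\sim_p$, $p\in\pi$. The ring $\W_G^q(\Z)$ is the product of its restrictions to these sets, and the factor at $J$ depends only on $\pi$ and the group $\bN_G(J)$.
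\end{lem}

\pf If $p\in\pi$, then $R_\pi(U)=R_\pi(O^p(U))$. Conversely, any two open prosolvable $\pi$-subgroups of $\bN_G(J)$ contain a common open normal subgroup, which is reached from each by steps $\lhd_p$ with $p\in\pi$. Finally, each congruence in Lemma \ref{cong} involves only one set $\cO_J(G)$ and can be written inside $\bN_G(J)$.\qed

\section{Abundant groups and admissible bijections}\label{adm}

\begin{df}\label{abundant}
A profinite group $G$ is {\rm abundant} if, for every open normal subgroup $M$, the module $\Hom(M,\F_\ell)$ contains a copy of $\F_\ell[G/M]$ for almost all primes $\ell$.
\end{df}

\begin{exm}{\rm
(a) If $K$ is Hilbertian, then $G_K$ is abundant. Indeed, every finite split embedding problem with abelian kernel over $K$ has a proper solution \cite[\S16.4]{FJ}. Apply this to $\F_\ell[G_K/M]\rtimes G_K/M$. Recall that infinite finitely generated fields are Hilbertian.

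(b) Let $G$ be the profinite completion of a group with $g$ generators and $s\le g-2$ relations. If $\ell\nmid(G:M)$, then $\Lambda=\F_\ell[G/M]$ is semisimple. The covering of the presentation complex corresponding to $M$ has the cochain complex $\Lambda\to\Lambda^g\to\Lambda^s$. Hence its first cohomology $\Hom(M,\F_\ell)$ contains $\Lambda^{g-s-1}$, and $G$ is abundant.
}\end{exm}

\begin{lem}\label{char}
Let $M$ be an open normal subgroup of an abundant group $G$. For almost all primes $\ell$ and every subgroup $T\supseteq M$, there is $D\lhd_\ell T$ with
$$DM=T,\qquad N_G(D\cap M)=N_G(D)=T.$$
\end{lem}

\pf Assume $\ell\nmid(G:M)$, and let $\psi\in\Hom(M,\F_\ell)$ generate a copy of $\F_\ell[G/M]$. The line spanned by $\sum_{t\in T/M}t\psi$ has stabilizer $T$. This element is $T$-invariant, so it extends to a homomorphism $T\to\F_\ell$. Let $D$ be its kernel.\qed

\begin{df}
Let $\pi$ be a set containing almost all primes. Let $\theta$ be either
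\begin{enumerate}
\item[(S)] a homeomorphism $\cS(G)\to\cS(H)$, in which case $\pi$ must contain all primes, or
\item[(O)] a bijection $\cO(G)\to\cO(H)$ preserving the $p$-part of $w$ for every $p\notin\pi$.
\end{enumerate}
We call $\theta$ {\rm admissible} if $x\sim_py\iff\theta x\sim_p\theta y$ for every $p\in\pi$.
\end{df}

\begin{prop}\label{order}
If $G$ is abundant and $\theta$ is admissible, then $\theta$ is an isomorphism for the order $\le_p$, for every $p\in\pi$.
\end{prop}

\pf Fix $p\in\pi$. For an arbitrary profinite group $E$, we define a relation $x\to y$ between $\sim_p$-equivalent classes, and a property $(*)$. We shall show that $y\le_px$ always implies $x\to y$, and that the converse holds under $(*)$. Write $x=[U]$ and $y=[V]$.

{\it Case} (S). Let $x\to y$ mean that, for every neighborhood $Y$ of $y$, each class sufficiently near $x$ is $\sim_p$-equivalent to an element of $Y$. Let $(*)$ say that the $p$-maximal classes are dense.

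Suppose that $V\le_pU$, that $M$ is open and normal, and that $BM=UM$. Then $B\cap VM\le_pB$ and $(B\cap VM)M=VM$. Hence $x\to y$. Conversely, if $(*)$ holds and $x\to y$, then $(x,y)$ is a limit of pairs $x_1\sim_py_1$ with $x_1$ $p$-maximal. These satisfy $y_1\le_px_1$, so $y\le_px$.

{\it Case} (O). Here all classes are taken in $\cO(E)$. Let $x\to y$ mean that, for almost all $\ell$, each $x_1\sim_\ell x$ is $\sim_p$-equivalent to some $y_1\sim_\ell y$. Let $(*)$ say that every class is $\sim_\ell$-equivalent to a $p$-maximal class for infinitely many $\ell$.

Let $\ell$ exceed $(E:U)$ and $(E:V)$, so that $x$ and $y$ are $\ell$-maximal. Each $x_1\sim_\ell x$ is then represented by some $B\le_\ell U$. If $V\le_pU$, we have $B\cap V\le_pB$ and $B\cap V\le_\ell V$. Hence $x\to y$. Conversely, assume $(*)$ and $x\to y$. For some such $\ell$ and suitable representatives, there are open subgroups with $C\le_pB\le_\ell U$ and $C\le_\ell V$. The index $(V:V\cap U)$ is a power of $\ell$ and is at most $(E:U)$. Thus $V\subseteq U$, and $x\sim_py$ gives $V\le_pU$.

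In both cases $G$ satisfies $(*)$. Indeed, the subgroup $D$ of Lemma \ref{char} has $w(D)=\ell$, so $[D]$ is $p$-maximal for $\ell\ne p$. Since $\theta$ and $\theta^{-1}$ preserve $\to$, it follows that $\theta^{-1}$ preserves $\le_p$. Being bijective on each $\sim_p$-class, $\theta^{-1}$ sends greatest elements to greatest elements. Therefore $H$ satisfies $(*)$ as well, and $\theta$ preserves $\le_p$.\qed
\vskip3mm

The following lemma is the key to all our rigidity results. It is proved in Section \ref{proofkey}.

\begin{lem}\label{key}
Let $G$ be abundant, $\theta$ admissible, $U$ an open subgroup of $G$, and $\theta[U]=[U']$. Then there is an isomorphism
$$\alpha:\bN_G(U)\longrightarrow\bN_H(U')$$
such that $\theta[T]=[\alpha(T)]$ for every solvable $\pi$-subgroup $T/U$ of $\bN_G(U)$.
\end{lem}

\section{Isomorphisms of Witt-Burnside rings}\label{witt}

\begin{thm}\label{mainW}
Let $G$ be an abundant group with countably many open subgroups, $H$ a profinite group, and $q\ne0$, $r$ integers.

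{\rm(a)} If $\W_G^q(\Z)\cong\W_H^r(\Z)$, then $\delta(G,q)=\delta(H,r)$.

{\rm(b)} Suppose that $\delta(G,q)=\delta(H,r)$, and let $\pi$ be the complementary set of primes. Then the ring isomorphisms $f:\W_H^r(\Z)\to\W_G^q(\Z)$ correspond bijectively to the following data:
\begin{enumerate}
\item a bijection $\cJ_\pi(G)\to\cJ_\pi(H)$, $[J]\mapsto[J']$;
\item for each $[J]$, an isomorphism $\alpha_J:\bN_G(J)\to\bN_H(J')$, up to inner automorphisms.
\end{enumerate}
The correspondence is given by $\Phi_U\circ f=\Phi_{\alpha_J(U)}$ for $[U]\in\cO_J(G)$.
\end{thm}

\pf Let $f$ be an isomorphism. By Lemma \ref{points}(a), $\cO(H)$ is countable, and $\Phi_U\circ f=\Phi_{\theta[U]}$ defines a bijection $\theta:\cO(G)\to\cO(H)$ which determines $f$. By Lemma \ref{points}(b),(c), $\delta(G,q)$ is the set of primes modulo which some $\Phi_U$ vanishes. This proves (a).

By Lemma \ref{cong} we may replace both $q$ and $r$ by the product of the primes in this finite set. Lemma \ref{blocks} then shows that the data in (b) define an isomorphism. Conversely, for a given $f$, Lemma \ref{points} shows that $\theta$ is admissible. Hence it maps each $\cO_J(G)$ onto some $\cO_{J'}(H)$. Fix $J$, and put $\tilde G=N_G(J)$ and $\tilde H=N_H(J')$.

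Let $[U]\in\cO_J(G)$ and $\theta[U]=[U']$. By Proposition \ref{order}, $\theta$ preserves the steps $\lhd_p$ for $p\in\pi$. So the ratio $(\tilde G:U)/(\tilde H:U')$ is independent of $U$. By Lemma \ref{key}, $w(U)=w(U')$. Now $w(U)\le(\tilde G:U)$, with equality exactly when $U$ is normal in $\tilde G$, and likewise for $U'$. Taking first $U$ normal and then $U'$ normal, we find that the ratio is $1$. Consequently $\theta$ induces a bijection $M\mapsto M'$ between the open normal prosolvable $\pi$-subgroups of $\tilde G/J$ and those of $\tilde H/J'$.

For each such $M$, consider the finite nonempty set of isomorphisms $\tilde G/M\to\tilde H/M'$ having the property in Lemma \ref{key}. If $M_1\subseteq M$, an isomorphism of this kind for $M_1$ sends $M$ to $M'$. So these sets form an inverse system. An element of its limit is an isomorphism $\alpha_J$ inducing $\theta$ on $\cO_J(G)$.

It remains to show that an automorphism $\sigma$ of $\tilde G/J$ which fixes every element of $\cO_J(G)$ is inner. By compactness it is enough to prove this modulo each $M$ as above. By Lemma \ref{char}, $M$ has normal subgroups $D_1,D_2$ of distinct prime indices in $\pi$, both with normalizer $M$. They contain $J$. After composing $\sigma$ with an inner automorphism, we may assume that it fixes $D_1\cap D_2$, and hence $D_1$ and $D_2$. For $g\in\tilde G/J$ there is $h\in\tilde G/J$ with
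$$D_1\cap{}^{\sigma(g)}D_2={}^hD_1\cap{}^{hg}D_2.$$
Then ${}^hD_1=D_1$ and ${}^{hg}D_2={}^{\sigma(g)}D_2$. Thus $h\in M$ and $\sigma(g)\in gM$.\qed

\section{Isomorphisms of Burnside rings}\label{burn}

An isomorphism of the uncompleted rings may carry the mark of an open subgroup to the mark of a subgroup of infinite index. We therefore pass to the limit at the trivial subgroup. A profinite group is called {\it perfect} if it has no nontrivial abelian quotient.

\begin{thm}\label{mainB}
Let $G$ be abundant, $H$ any profinite group, and $f:\Omega(H)\to\Omega(G)$ a ring isomorphism. Then there are a perfect subgroup $J$ of $H$ and an isomorphism $\alpha:G\to\bN_H(J)$ such that $\varphi_D\circ f=\varphi_{\alpha(D)}$ for all prosolvable subgroups $D$ of $G$. In particular, if $f$ preserves the degree, then $J=1$ and $G\cong H$.
\end{thm}

\pf By Theorem \ref{dress}, $f$ induces an admissible homeomorphism $\theta:\cS(G)\to\cS(H)$. For each open normal subgroup $M$ of $G$, choose $M'$ with $\theta[M]=[M']$, and choose $\alpha_M:G/M\to\bN_H(M')$ as in Lemma \ref{key}. Put
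$$Z_M=\{(g,h)\in G\times N_H(M'):\alpha_M(gM)=hM'\}.$$
The subgroups of a profinite group form a compact space. So, along a subnet of the $M$'s, the $Z_M$ converge to a subgroup $Z$ of $G\times H$, and the $M'$ converge to a subgroup $J$ of $H$. Then $\pr_1Z=G$, the group $1\times J$ is normal in $Z$, and $\theta[1]=[J]$. By Proposition \ref{order}, $[J]$ is the least element of its $\sim_p$-class for every $p$. Hence $J$ is perfect.

We claim that
\begin{equation}\label{graph}
\theta[\pr_1S]=[(\pr_2S)J]\quad\text{for every prosolvable subgroup $S$ of $Z$.}
\end{equation}
Recall that a subgroup which is minimal among those mapping onto a given prosolvable group is itself prosolvable, because the kernel lies in its Frattini subgroup. Let $A$ and $B$ be open normal subgroups of $G$ and $H$. Choose $M\subseteq A$ such that $M'B=JB$ and such that $Z_M$ and $Z$ have the same image in $G/A\times H/B$. Choose a prosolvable $S_M\subseteq Z_M$ with the same image there as $S$. Lemma \ref{key} gives
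$$\theta[(\pr_1S_M)M]=[(\pr_2S_M)M'].$$
The two subgroups here agree with those in \eqref{graph} modulo $A$ and $B$, respectively. Since the graph of $\theta$ is closed, \eqref{graph} follows.

Apply \eqref{graph} to the subgroup generated by one element $(g,h)\in Z$. We find that $g=1$ if and only if $h\in J$. So $Z/(1\times J)$ is the graph of an injective homomorphism $\alpha:G\to\bN_H(J)$. Each prosolvable $D\subseteq G$ is the image of a prosolvable subgroup of $Z$, whence $\theta[D]=[\alpha(D)]$.

Finally, let $D$ be a Sylow $p$-subgroup of $G$. Then $[D]$ is $p$-maximal, hence so is $[\alpha(D)]$. Thus $\alpha(G)$ contains a Sylow $p$-subgroup of $\bN_H(J)$ for every $p$, and $\alpha$ is onto.\qed
\vskip3mm

The subgroup $J$ can indeed be nontrivial.

\begin{thm}\label{free}
Let $F$ and $F'$ be nonabelian free profinite groups of finite or countably infinite rank. Then $\Omega(F)\cong\Omega(F')$ as rings.
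\end{thm}

To prove this we work with finite families $A=(A_i)_{i\in I}$ of finite groups. A {\it morphism} $u:A\to B$ assigns to each $i$ an index $u(i)$ and a homomorphism $A_i\to B_{u(i)}$, taken up to conjugacy. It is {\it onto} if every $B_j$ is the image of some $A_i$ with $u(i)=j$.

For a finite group $Q$, let $P(Q)$ be the family of the groups $\bN_Q(J)$, where $[J]$ runs over the classes of perfect subgroups of $Q$. A homomorphism $Q\to Q'$ induces a natural morphism $P(Q)\to P(Q')$. The next lemma is proved in Section \ref{prooflift}.

\begin{lem}\label{lift}
Let $F$ be as in Theorem \ref{free}, $M$ an open normal subgroup of $F$, and $u:A\to P(F/M)$ a morphism which is onto. For every sufficiently small open normal subgroup $M_1$, there is a morphism $v:P(F/M_1)\to A$ which is onto and such that $u\circ v$ is the natural morphism.
\end{lem}

\noindent{\bf Proof of Theorem \ref{free}.}
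Let $\Omega^{\rm sol}(Q)$ be the quotient of $\Omega(Q)$ obtained by keeping only the marks of solvable subgroups. Then $\Sigma(A)=\prod_i\Omega^{\rm sol}(A_i)$ is a contravariant functor from families to rings. By Lemma \ref{blocks} with $q=1$, the map $X\mapsto(X^J)_{[J]}$ is an isomorphism $\Omega(Q)\to\Sigma(P(Q))$. It is natural in $Q$.

Start from $P(F'/F')=P(F/F)$ and apply Lemma \ref{lift} alternately to $F$ and $F'$. We obtain morphisms
$$\cdots\to P(F'/M_2')\to P(F/M_2)\to P(F'/M_1')\to P(F/M_1),$$
in which the composite of any two consecutive arrows is natural. We can arrange that the $M_n$ and the $M_n'$ form bases of neighborhoods of $1$. Applying $\Sigma$ gives $\varinjlim\Omega(F/M_n)\cong\varinjlim\Omega(F'/M_n')$.\qed

\section{Proof of the two main lemmas}\label{proofs}

\subsection{Proof of Lemma \ref{key}}\label{proofkey}
We begin with a form of Albert's theorem \cite{A}.

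\begin{lem}\label{latin}
Let $X_1,\ldots,X_k$ be $\Gamma$-sets and $X_1',\ldots,X_k'$ be $\Gamma'$-sets, the first three in each list being free and transitive. Suppose that we are given bijections
$$\theta_I:\Gamma\backslash\prod_{i\in I}X_i\longrightarrow\Gamma'\backslash\prod_{i\in I}X_i'\qquad(I\subseteq\{1,\ldots,k\})$$
commuting with the projections. Then there are an isomorphism $\alpha:\Gamma\to\Gamma'$ and $\alpha$-equivariant bijections $X_i\to X_i'$.
\end{lem}

\pf Choose points with $\theta[x_1,x_2,x_3]=[x_1',x_2',x_3']$. For $1\le i<j\le3$, define a bijection $\alpha_{ij}:\Gamma\to\Gamma'$ by $\theta[x_i,gx_j]=[x_i',\alpha_{ij}(g)x_j']$. It sends $1$ to $1$. The three projections of $\theta[x_1,gx_2,ghx_3]$ give
$$\alpha_{13}(gh)=\alpha_{12}(g)\alpha_{23}(h).$$
Hence the $\alpha_{ij}$ are all equal to one isomorphism $\alpha$.

For $i>3$, define a bijection $\beta:X_i\to X_i'$ by $\theta[x_1,y]=[x_1',\beta(y)]$. Then
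$$\theta[x_1,gx_2,gy]=[x_1',\alpha(g)x_2',\beta(gy)].$$
Projecting, we get $\theta[x_2,y]=[x_2',\alpha(g)^{-1}\beta(gy)]$. The left side does not depend on $g$, so $\beta(gy)=\alpha(g)\beta(y)$.\qed
\vskip3mm

\noindent{\bf Main Proof.}
By Proposition \ref{order}, $\theta$ and $\theta^{-1}$ preserve the steps $\lhd_p$ for $p\in\pi$. Note that in case (S) the subgroup $U'$ need not be open.

{\it Step 1: bounds for normalizers.} Let $V$ be open in $G$ and $\theta[V]=[V']$. We claim that $\bN_H(V')$ is finite, and that
\begin{equation}\label{bound}
w(V')\mid(G:V),\qquad\text{every prime divisor of $w(V')$ divides $w(V)$.}
\end{equation}
At the primes outside $\pi$ this holds by admissibility. Let $p\in\pi$. If a Sylow $p$-subgroup of $\bN_H(V')$ has at least $p^a$ elements, there is a strictly increasing $\le_p$-chain of length $a$ starting at $[V']$. There is then one starting at $[V]$. So $p^a\mid(G:V)$, and $p\mid w(V)$ if $a>0$. This proves the claim.

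{\it Step 2: choice of primes.} Put $\Gamma=\bN_G(U)$ and $\Gamma'=\bN_H(U')$. List the solvable $\pi$-subgroups of $\Gamma$ as $T_1/U,\ldots,T_k/U$, with repetitions so that $T_1=T_2=T_3=U$. Take an open normal subgroup $M\subseteq U$ of $G$, of index $m$. By Dirichlet's theorem, we can successively choose primes $\ell_1,\ldots,\ell_k\in\pi$ to which Lemma \ref{char} applies for $M$, with
$$\ell_i>2^km\ell_1\cdots\ell_{i-1},\qquad\ell_i\equiv2\pmod{\ell_1\cdots\ell_{i-1}}.$$
No divisor $d>1$ of $m\ell_1\cdots\ell_k$ is congruent to $1$ modulo $\ell_i$. Indeed, if $\ell_i\nmid d$, then replacing each factor $\ell_j$, $j>i$, of $d$ by $2$ produces a congruent integer strictly between $1$ and $\ell_i$. Sylow's theorem now gives the following.
\begin{equation}\label{sylow}
\text{A group of order dividing $m\ell_1\cdots\ell_k$ has at most one subgroup of order $\ell_i$.}
\end{equation}
Put $\ell_I=\prod_{i\in I}\ell_i$. If the order of such a group is divisible by $\ell_I$, it follows that the group has exactly one subgroup of order $\ell_I$, and that this subgroup is cyclic.

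{\it Step 3: the Latin square.} Let $Y_I'$ be the set of normal subgroups of $U'$ with cyclic quotient of order $\ell_I$. Define $Y_I$ from $U$ in the same way. Intersection identifies $\prod_{i\in I}Y_{\{i\}}'$ with $Y_I'$. We prove two assertions for $H$. They also hold for $G$, by taking $\theta$ to be the identity.

(i) {\it The map $\Gamma'\backslash Y_I'\to\cS(H)$ is injective. For $C\in Y_I'$ and $i\in I$, the only subgroup $E$ with $C\lhd_{\ell_i}E$ is the projection of $C$ to $Y'_{I\setminus\{i\}}$.}

Indeed, $\theta^{-1}[C]$ has index $(G:U)\ell_I$, so $w(C)\mid m\ell_I$ by \eqref{bound}. The second statement follows from \eqref{sylow}. Moreover, $U'/C$ is the only subgroup of order $\ell_I$ of $\bN_H(C)$. So an element of $H$ which conjugates one member of $Y_I'$ to another normalizes $U'$.

(ii) {\it Let $I\ne\emptyset$. A subgroup $C$ is conjugate to a member of $Y_I'$ if and only if, for every $i\in I$, one has $C\lhd_{\ell_i}E_i$ for some $E_i$ conjugate to a member of $Y'_{I\setminus\{i\}}$.}

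Necessity is clear. If the condition holds, then again $\theta^{-1}[C]$ has index $(G:U)\ell_I$, so $w(C)\mid m\ell_I$. By \eqref{sylow}, the groups $E_i/C$ generate a cyclic group $U''/C$ of order $\ell_I$. Fix $i\in I$, and conjugate so that $E_i\in Y'_{I\setminus\{i\}}$. Both $U''/E_i$ and $U'/E_i$ are subgroups of order $\ell_{I\setminus\{i\}}$ of $\bN_H(E_i)$. Hence $U''=U'$ and $C\in Y_I'$.

By induction on $|I|$, (i) and (ii) show that $\theta$ induces bijections $\Gamma\backslash Y_I\to\Gamma'\backslash Y_I'$ commuting with the projections.

Choose $D_i\lhd_{\ell_i}T_i$ as in Lemma \ref{char}, and put $B_i=D_i\cap U$. Since $B_i\cap M=D_i\cap M$, we have
\begin{equation}\label{product}
N_G(B_i)=T_i,\qquad\bN_G(B_i)\cong T_i/U\times\Z/\ell_i\Z.
\end{equation}
Let $X_i\subseteq Y_{\{i\}}$ be the $\Gamma$-orbit of $B_i$, and let $X_i'\subseteq Y'_{\{i\}}$ be the corresponding $\Gamma'$-orbit. For $i\le3$, the orbit $X_i$ is free and $w(B_i)=\ell_i$. By \eqref{bound}, the members of $X_i'$ then have normalizer $U'$, so $X_i'$ is free too.

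Lemma \ref{latin} now gives an isomorphism $\alpha:\Gamma\to\Gamma'$ and elements $B_i'\in X_i'$ with stabilizer $\alpha(T_i/U)$. By the proof of (i), $N_H(B_i')=\alpha(T_i)$. As $U$ was arbitrary, we have also proved that
\begin{equation}\label{weyl}
\bN_G(V)\cong\bN_H(V')\quad\text{whenever $V$ is open and }\theta[V]=[V'].
\end{equation}

{\it Step 4: $\alpha$ induces $\theta$.} Fix $i$, drop it from the notation, and put $T'=\alpha(T)$. Apply \eqref{weyl} to $B$. By \eqref{product}, there is a subgroup $D'$ with $B'\subseteq D'\lhd_\ell T'$ and $D'/B'\cong T/U$. Transport a composition series of this solvable $\pi$-group by $\theta^{-1}$. We obtain $\theta^{-1}[D']=[D^*]$, where $D^*\supseteq B$ and $(D^*:B)=(T:U)$.

This index is prime to $\ell$, while $BM=U$ and $(U:B)=\ell$. So $M\not\subseteq D^*$. As $B\cap M=D\cap M$ has prime index in $M$, we get $D^*\cap M=D\cap M$. Therefore $D^*\subseteq N_G(D\cap M)=T$. The image of $D^*$ in $T/D$ has order prime to $\ell$, so $D^*\subseteq D$. Comparing indices gives $D^*=D$.

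Finally, $\theta^{-1}[T']$ is represented by a subgroup $T^*$ with $D\lhd_\ell T^*$. Since $N_G(D)=T$, we have $T^*=T$. Thus $\theta[T]=[\alpha(T)]$.\qed

\subsection{Proof of Lemma \ref{lift}}\label{prooflift}
Let $J$ be a perfect subgroup of $F$. A {\it lift at $J$} is an index $i$ with $u(i)=[JM/M]$, together with a homomorphism $\lambda:\bN_F(J)\to A_i$ whose composite with $u$ is the natural map $\bN_F(J)\to\bN_F(JM)$.

{\it Step 1: lifts exist.} Let $C$ be a finite $\bN_F(J)$-module. Since $J$ is perfect, $H^1(J,C)=0$. Hence $H^2(\bN_F(J),C)$ injects into $H^2(N_F(J),C)$. The latter vanishes, because subgroups of $F$ have cohomological dimension at most $1$. So $\bN_F(J)$ is projective \cite[Chapter 7]{RZ}. As $u$ is onto, a lift at $J$ exists.

{\it Step 2: lifts are defined at a finite level.} Given a lift $\lambda$, choose an open normal subgroup $M_2\subseteq M$ such that $\lambda$ is trivial on $N_F(J)\cap M_2$. Then $\lambda$ extends to $N_F(J)M_2/JM_2$. As $M_3$ shrinks, the groups $N_F(JM_3)$ decrease to $N_F(J)$. So $N_F(JM_3)\subseteq N_F(J)M_2$ for some open normal $M_3\subseteq M_2$. Thus $\lambda$ factors through a homomorphism $\bN_F(JM_3)\to A_i$ which lifts the natural map to $\bN_F(JM)$.

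{\it Step 3: for each $i$, infinitely many classes $[J]$ admit a surjective lift to $A_i$.} Write $u(i)=[L/M]$, and let $V/L$ be the image of $A_i$ in $\bN_F(L)$. Put $\tilde A=A_i\times_{V/L}V/M$.

Suppose first that $F$ has finite rank, and let $e\ge2$ be the rank of $V$. By Dixon's theorem \cite{Di}, the number of epimorphisms $V\to\Alt_n$ is asymptotic to $(n!/2)^e$. Each of the finitely many subgroups $V_1\supsetneq V$ has rank less than $e$, so it has at most $(n!)^{e-1}$ homomorphisms to $\Sym_n$. Hence, for all large $n$, some epimorphism $\rho:V\to\Alt_n$ extends to no homomorphism $V_1\to\Sym_n$.

For large $n$ we have $\rho(M)=\Alt_n$. The normalizer of $M\cap\ker\rho$ acts on the quotient $\Alt_n$ of $M$ through a homomorphism to $\Sym_n$ extending $\rho$. So this normalizer is $V$. The conjugates of $M\cap\ker\rho$ therefore define an epimorphism $s:M\to\Alt_n^{F/V}$, and $F$ permutes the factors as it permutes $F/V$.

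Put $E=\rho^{-1}(\Alt_{n-1})$. Then $EM=V$, and $E$ is free of rank greater than $n$. For large $n$, Gasch\"utz's lemma \cite[\S17.7]{FJ} lifts $E\to V/M$ to an epimorphism $E\to\tilde A$. If $F$ has infinite rank, we make these constructions in a nonabelian free quotient of finite rank through which $F\to F/M$ factors, and pull them back.

Let $E_0$ be the kernel of $E\to A_i$, and let $J$ be the smallest normal subgroup of $E_0$ with prosolvable quotient. Then $J$ is perfect and normal in $E$. Since $E_0M=L$ and $L/M$ is perfect, $JM=L$. The group
$$Q=s(E\cap M)=\Alt_{n-1}\times\Alt_n\times\cdots\times\Alt_n$$
is perfect, and for large $n$ it has no proper normal subgroup of index at most $|A_i|$. Hence $s(E_0\cap M)=Q$, and then $s(J\cap M)=Q$.

An element normalizing $J$ thus normalizes $Q$. It must fix the first factor, so it lies in $V$. Its image under $\rho$ normalizes $\Alt_{n-1}$, so it lies in $E$. Therefore $N_F(J)=E$, and $E/J\to A_i$ is a surjective lift. Since $(F:E)=n(F:V)$, different $n$ give different classes.

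{\it Step 4.} The classes of perfect subgroups of $F$ form a profinite space, whose image in $\cS(F/M_1)$ is the index set of $P(F/M_1)$. By Step 3, choose distinct points $[J_i]$, $i\in I$, with surjective lifts to $A_i$. By Steps 1 and 2 and compactness, the space is a finite disjoint union of open and closed sets, on each of which a single homomorphism $\bN_F(JM_3)\to A_j$ provides the lifts. We may arrange that the $[J_i]$ lie in different parts, and that these parts use the chosen lifts.

Let $M_1$ be contained in all these $M_3$, and so small that the partition comes from $\cS(F/M_1)$. The homomorphisms then define a morphism $v:P(F/M_1)\to A$ with $u\circ v$ natural. It is onto, because the surjective lift at $J_i$ factors through $\bN_F(J_iM_1)$.\qed

\section{Classification up to ring isomorphism}\label{class}

We shall use the following results on Galois groups. Call a Galois extension $E/F$ of a number field $F$ {\it $\pi$-closed} if $E$ has no cyclic extension of degree $p\in\pi$.
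\begin{enumerate}
\item[(G1)] If $\pi$ contains almost all primes, every isomorphism between the Galois groups of two $\pi$-closed extensions is induced by a unique isomorphism of the extensions. This is due to Uchida \cite{U1} when $\pi$ contains all primes, and to Shimizu \cite[Corollary A.1]{Sh} in general. The general case is needed only for $q\neq\pm1$.
\item[(G2)] Let $E_i/F_i$, $i=1,2$, be Galois extensions of fields algebraic over $\mathbb Q$, where $E_i$ has no nontrivial abelian extension. If their Galois groups are isomorphic and $F_1$ is a number field, then so is $F_2$ (Uchida \cite[Corollary to Theorem 2]{U2}).
\item[(G3)] Infinite finitely generated fields with isomorphic absolute Galois groups have isomorphic perfect closures (Neukirch, Uchida and Pop; see \cite{P}).
\end{enumerate}

\begin{thm}\label{classW}
Let $G$ be a finitely generated abundant group or the absolute Galois group of a number field. Let $H$ be any profinite group, and let $q\ne0$, $r$ be integers. Then $\W_G^q(\Z)\cong\W_H^r(\Z)$ if and only if $G\cong H$ and $\delta(G,q)=\delta(H,r)$.
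\end{thm}

\pf The ``if'' part follows from Lemma \ref{cong}. For the converse we apply Theorem \ref{mainW}. For each open normal subgroup $M$ of $G$, it gives
\begin{equation}\label{quot}
G/R_\pi(M)\cong U'/J',\qquad\text{where }[J']\in\cJ_\pi(H)\text{ and }U'=N_H(J')\text{ is open}.
\end{equation}
The same holds with $G$ and $H$ interchanged.

Suppose first that $G$ is finitely generated. For a profinite group $E$, put
$$b(E)=\liminf_{\ell\to\infty}\dim\Hom(E,\F_\ell),\qquad c(E)=\inf_{U\text{ open}}\frac{b(U)}{(E:U)}.$$
Let $M\subseteq U$ be open and normal in $G$. For large $\ell$, the space $\Hom(U,\F_\ell)=\Hom(M,\F_\ell)^U$ contains $\F_\ell[G/M]^U$, which has dimension $(G:U)$. So $1\le c(G)<\infty$. Dividing by a normal subgroup of the form $R_\pi(V)$ does not change $b$. Hence
$$c(G)=\inf_Mc(G/R_\pi(M)),\qquad c(U'/J')\ge(H:U')\,c(H).$$
By \eqref{quot} we get $c(G)\ge c(H)$, and by symmetry $c(G)=c(H)$.

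For all small $M$ we have $c(G/R_\pi(M))<2c(G)$, which forces $U'=H$ in \eqref{quot}. So every finite quotient of $G$ is a quotient of $H$. The converse holds by symmetry. Since $G$ is finitely generated, $G\cong H$ \cite[\S3.2]{RZ}.

Now let $G=G_K$ for a number field $K$. Suppose that $E/F$ is $\pi$-closed, that $V$ is open in $\Gal(E/F)$, and that $J=R_\pi(V)$ is normal in an open subgroup $U$. Then $E^J$ is the maximal prosolvable $\pi$-extension of $E^V$, so $E^J/E^U$ is again $\pi$-closed.

By \eqref{quot} for $H$, each quotient $H/R_\pi(M')$ is therefore the Galois group of a $\pi$-closed extension $E_{M'}/F_{M'}$ with $K\subseteq F_{M'}$. For $M_1'\subseteq M'$, (G1) gives a unique $H$-equivariant isomorphism from $E_{M'}$ onto the subfield of $E_{M_1'}$ fixed by $R_\pi(M')$. The direct limit is a $\pi$-closed extension $E/F$ with Galois group $H$, and $K$ embeds in $F$.

Now apply (G1) to \eqref{quot} itself. It shows that every finite Galois extension of $K$ embeds in $E$, and that $K\cong E^{U'}\supseteq F$. Hence $E$ is algebraically closed and $F\cong K$. Thus $H\cong G_K$.\qed

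\begin{thm}\label{fields}
Let $K$ and $L$ be fields.

{\rm(a)} If $K$ is Hilbertian, there is a degree-preserving ring isomorphism $\Omega(G_K)\cong\Omega(G_L)$ if and only if $G_K\cong G_L$.

{\rm(b)} If $K$ and $L$ are infinite and finitely generated, such an isomorphism exists if and only if their perfect closures are isomorphic.

{\rm(c)} If $K$ and $L$ are number fields, every ring isomorphism $\Omega(G_K)\cong\Omega(G_L)$ preserves the degree. Hence the two rings are isomorphic if and only if $K\cong L$.
\end{thm}

\pf Part (a) follows from Theorem \ref{mainB}, and (b) from (a) and (G3). In (c), Theorem \ref{mainB} gives $G_K\cong\Gal(E/F)$, where $E$ and $F$ are the fixed fields in $\bar L$ of $J$ and of its normalizer. As $J$ is perfect, $E$ has no nontrivial abelian extension. By (G2), $F$ is a number field. By (G1), $E\cong\bar K$. So $J=1$, which means that the degree is preserved.\qed

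\begin{rem}{\rm
The degree is needed in (a). The absolute Galois group of the Hilbertian field $K=\bar{\mathbb Q}(t)$ is free of countable rank. It contains a free subgroup $G_L$ of rank $2$, and $\Omega(G_K)\cong\Omega(G_L)$ by Theorem \ref{free}.
}\end{rem}

Finally, let ${\rm Burn}(K)$ be the ring of Kontsevich and Tschinkel \cite{KT}. It is the free abelian group on the birational types of irreducible smooth $K$-varieties, with multiplication induced by the product over $K$.

\begin{cor}
Number fields $K$ and $L$ are isomorphic if and only if ${\rm Burn}(K)$ and ${\rm Burn}(L)$ are isomorphic as abstract rings.
\end{cor}

\pf The ring ${\rm Burn}(K)$ is graded by dimension. Its part of degree zero is $\Omega(G_K)$, which is reduced and integral over $\Z$. The nilradical is homogeneous. In a reduced graded ring, an element with a nonzero component of positive degree is not integral over $\Z$, as one sees from the top components of its powers. So $\Omega(G_K)$ is the integral closure of $\Z$ in ${\rm Burn}(K)_{\rm red}$, and Theorem \ref{fields}(c) applies.\qed

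\end{document}
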